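\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\smd}{\operatorname{\underline{mod}}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\repdim}{\operatorname{rep.dim.}}
\newcommand{\fa}{\mathfrak{a}}
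\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Blocks of Representation Dimension Three\\ with Abelian Defect Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a block of a finite group with abelian defect group has
representation dimension three if and only if this group is
$C_2\times C_{2^m}$ or $C_3\times C_3$. We also determine the representation
dimension of every algebra $\kk[x,y]/(x^a,y^b)$. The Auslander generators are
constructed by gluing approximating sequences.
\end{abstract}

\section{Introduction}

The aim of this paper is to relate the defect group of a block of a finite
group to the representation dimension of that block. Auslander, who introduced
this invariant, showed that it is at most two exactly for the
representation-finite algebras \cite{A}. For blocks, this means that the defect
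groups are cyclic. It is natural to ask which blocks take the next value,
three. The tame ones do, because all tame algebras have representation
dimension at most three \cite{CCWX}. But so do some wild ones: Holm and Hu,
who drew attention to the open case of groups of rank two, proved this for the
group algebras of $C_2\times C_{2^m}$ in characteristic two \cite{HH}. Apart
from their result and Rouquier's computation for elementary abelian $2$-groups
\cite{Ro2}, the literature on wild blocks consists mostly of estimates. The
representation dimension of a block exceeds the rank of its defect groups
\cite{O1}. It is at most $2n$ for an abelian $p$-group of rank $n$ \cite{BO},
and at most $|P|$ for a group with elementary abelian Sylow subgroup $P$
\cite{Pe}. Bounds for symmetric groups are given in \cite{BE}, \cite{BT}, and
comparisons along Frobenius extensions are studied in \cite{X2}.

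Our first theorem answers the question for abelian defect groups. Throughout,
$\kk$ is an algebraically closed field.

\medskip\noindent
{\bf Theorem A.} \emph{Let $B$ be a block over $\kk$ of a finite group, with
abelian defect group $D$. Then $\repdim B=3$ if and only if
$D\cong C_3\times C_3$ or $D\cong C_2\times C_{2^m}$ for some $m\ge1$.}

\medskip
The heart of the theorem is the case $D\cong C_3\times C_3$, where the blocks
are wild. In odd characteristic, we shall see that the only other groups which
could be defect groups of a block of representation dimension three are the
two nonabelian groups of order $27$. We do not decide these two cases, and we
do not treat nonabelian $2$-groups.

The group algebra of an abelian $p$-group of rank two is a truncated polynomial
algebra in two variables. For such an algebra, the bounds above leave the two
values three and four. We decide between them for all exponents and in every
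characteristic.

\medskip\noindent
{\bf Theorem B.} \emph{Let $a,b\ge2$. Then $\repdim\kk[x,y]/(x^a,y^b)$ equals
$3$ if $\frac1a+\frac1b>\frac12$, and equals $4$ otherwise.}

\medskip
Thus the value three occurs exactly for the exponents of the simple
singularities $x^a+y^b$. Type $\mathbb A$ is the theorem of Holm and Hu. Our
main task is to construct Auslander generators in types $\mathbb D_4$,
$\mathbb E_6$ and $\mathbb E_8$.

The method comes from the work of Assem, Skowro\'nski and Trepode on
selfinjective algebras of wild tilted type \cite{AST}. They approximate a module
by gluing an approximation of its restriction to a quotient algebra to a
projective cover of the remaining factor. They then push a group-stable
generator down a Galois covering. Our algebras are local and have no slices, so
two additions are needed. First, we replace projective covers by covers adapted
to a subspace problem of finite type. Second, we allow the glued kernel to lie
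outside the generator, and enlarge the generator afterwards by a relative form
of the argument of Auslander and Ringel for torsionless-finite algebras
\cite{A}, \cite{Ri}. The converse implications require a lower bound. We obtain
it by combining Oppermann's families of modules \cite{O2} with the Koszul
objects of \cite{BIKO}.

The paper is organised as follows. Section 2 collects the known results which we
use, and section 3 develops the gluing technique. We apply it in section 4 to
$\kk[x,y]/(x^3,y^b)$, and in section 5 to construct a generator for
$\kk[x,y]/(x^3,y^3)$ which is stable under inertial quotients. Section 6
contains the lower bound, section 7 the proofs of the main theorems, and section
8 some examples.

\section{Preliminaries}

\subsection{Notation}

Unless otherwise stated, algebras and modules are finite dimensional over $\kk$,
and modules are right modules. We write $\md A$ for the category of $A$-modules
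and $\add M$ for the subcategory of direct summands of finite direct sums of
copies of $M$. A module $M$ is a \emph{generator} if $A\in\add M$. It is
\emph{stable} under a group of automorphisms of $A$ if its twists by these
automorphisms all lie in $\add M$. For background, including the classification
of Kronecker modules, see \cite{ARS}.

\subsection{Representation dimension}

The \emph{representation dimension} $\repdim A$ is the least global dimension of
$\End_AM$, where $M$ is a generator and a cogenerator. A module realising the
minimum is an \emph{Auslander generator}.

Let $M$ be a generator. A morphism $f\colon M_0\to X$ with $M_0\in\add M$ is an
\emph{$\add M$-approximation} if every morphism $M\to X$ factors through $f$.
Such an $f$ is surjective. If moreover $\ker f\in\add M$, then
$0\to\ker f\to M_0\to X\to0$ is an \emph{approximating sequence}. We call $M$ an
\emph{approximating generator} if every module has an approximating sequence.

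\begin{lemma}
\begin{enumerate}[(a)]
\item If $A$ is selfinjective and $M$ is an approximating generator, then
$\End_AM$ has global dimension at most three, so $\repdim A\le3$.
\item The kernel of an $\add M$-approximation of $X$ is the direct sum of the
kernel of the minimal one and a module in $\add M$. If $X$ has an approximating
sequence, then so has every direct summand of $X$.
\item Let $A$ be local and selfinjective, and $N$ an approximating generator of
$\md(A/\soc A)$. Then $A\oplus N$ is an approximating generator of $\md A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (a) and (b) are standard, see \cite{A}, \cite[2.2]{AST}. Statement
(c) is the rejection argument of \cite{EHIS}. An indecomposable module which is
not annihilated by $\soc A$ contains the injective module $A$, hence equals it.
For the other indecomposables, the approximating sequences over $A/\soc A$ still
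serve, because $A$ is projective.
\end{proof}

\subsection{Stable dimension}

For an object $G$ of a triangulated category, let $\thick^1(G)$ consist of the
summands of finite sums of shifts of $G$. Let $\thick^{c+1}(G)$ consist of the
summands of extensions of objects of $\thick^c(G)$ by objects of $\thick^1(G)$.
The \emph{dimension} of the category is the least $d$ such that
$\thick^{d+1}(G)$ is the whole category for some $G$. For a non-semisimple
selfinjective algebra $A$, Rouquier \cite[Proposition 3.7]{Ro2} proved that
\[ \repdim A\ge\dim\smd A+2. \]
If $Q$ is elementary abelian of rank $r$ and exponent $\operatorname{char}\kk$,
then $\dim\smd\kk Q\ge r-1$, see \cite{O1}, \cite{BIKO}. The following
consequence of Rouquier's inequality is well known.

\begin{lemma}
If $Q\neq1$ is a subgroup of a defect group of a block $B$, then
$\repdim B\ge\dim\smd\kk Q+2$.
\end{lemma}

\begin{proof}
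Restriction gives a triangle functor $\smd B\to\smd\kk Q$. As a
$\kk Q$-bimodule, $B$ has $\kk Q$ as a direct summand. So every $\kk Q$-module
is a summand of a restricted module, and $\dim\smd\kk Q\le\dim\smd B$.
\end{proof}

\subsection{Blocks}

We need the following structure results.

\begin{proposition}
Let $B$ be a block in characteristic $p$ with abelian defect group $D$.
\begin{enumerate}[(a)]
\item If $\Aut D$ is a $p$-group, then $B$ is Morita equivalent to $\kk D$.
\item If $D\cong C_p\times C_p$, then there are a $p'$-subgroup $E$ of $\Aut D$
and a class $\alpha\in H^2(E,\kk^\times)$ such that $B$ is stably equivalent of
Morita type to the twisted group algebra $\kk_\alpha(D\rtimes E)$. In
particular, the two algebras have the same representation dimension.
\end{enumerate}
\end{proposition}

In (a), the block is nilpotent \cite{BP}, and Puig's theorem \cite{Pu} applies.
Statement (b) combines Rouquier's stable equivalence with the Brauer
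correspondent (\cite[6.3]{Ro1}, see also \cite[Theorem A.2]{L}), K\"ulshammer's
description of that correspondent \cite{K}, and the invariance of the
representation dimension under stable equivalences of Morita type \cite{X1}.

\section{Gluing approximations}

\subsection{The definition}

Let $\fa$ be an ideal of an algebra $A$. For an $A$-module $X$, we set
\[ X'=\{v\in X\mid v\fa=0\}\qquad\text{and}\qquad \ov X=X/X'. \]
Thus $X'$ is the largest submodule of $X$ which is an $A/\fa$-module. A morphism
$u\colon X\to Y$ induces a morphism $\ov u\colon\ov X\to\ov Y$.

\begin{definition}
Let $T$ be an $A$-module. A morphism $g\colon T_0\to X$ with $T_0\in\add T$ is a
\emph{$T$-cover} of $X$ (with respect to $\fa$) if
\begin{itemize}
\item[(C1)] $\ov g$ is an isomorphism;
\item[(C2)] for each $u\colon T\to X$ there is $v\colon T\to T_0$ with
$\ov g\,\ov v=\ov u$.
\end{itemize}
\end{definition}

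\subsection{The glued approximation}

The next statement is modelled on \cite[Proposition 3.2]{AST}, where the factor
$\ov X$ is covered by a projective module.

\begin{proposition}
Let $T$ be a generator of $\md A$ and $N$ a generator of $\md(A/\fa)$ with
$T/T\fa\in\add N$. Let $g\colon T_0\to X$ be a $T$-cover and $f\colon N_0\to X'$
an $\add N$-approximation. Then $(f,g)\colon N_0\oplus T_0\to X$ is an
$\add(N\oplus T)$-approximation, and its kernel is isomorphic to
\[ K=\{(n,t)\in N_0\oplus T_0'\mid f(n)=g(t)\}. \]
\end{proposition}

\begin{proof}
A morphism $N\to X$ has image in $X'$, so it factors through $f$. Given
$u\colon T\to X$, choose $v$ as in (C2). Then $u-gv$ has image in $X'$, so it
factors through $T/T\fa\in\add N$, and hence through $f$. This proves the first
claim. If $f(n)+g(t)=0$, then $g(t)\in X'$, so $t\in T_0'$ by (C1). Changing the
sign of $n$ gives the second claim.
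\end{proof}

\begin{corollary}
Suppose in addition that $N$ is an approximating generator, that $T'\in\add N$,
and that every $A$-module has a $T$-cover. Then $N\oplus T$ is an approximating
generator of $\md A$.
\end{corollary}

\begin{proof}
Choose $f$ with $\ker f\in\add N$. The restriction of $g$ to $T_0'\in\add N$
factors through $f$. So the sequence $0\to\ker f\to K\to T_0'\to0$ splits, and
$K\in\add N$.
\end{proof}

\subsection{Relative syzygies}

When $T'\notin\add N$, we use the following result instead. For $M=A$ it is the
argument used for torsionless-finite algebras in \cite{A}, \cite{Ri}.

\begin{proposition}
Let $M$ be a generator of $\md A$. Suppose there is a module $L$ such that every
$A$-module has an $\add M$-approximation with kernel in $\add L$. Then $M$ is a
direct summand of an approximating generator.
\end{proposition}

\begin{proof}
Call an inclusion $K\subseteq Y$ \emph{admissible} if every morphism $M\to Y/K$
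lifts to $Y$. Split inclusions are admissible. If $K\subseteq Y$ and
$Y\subseteq Z$ are admissible, then so is $K\subseteq Z$. Indeed, given
$M\to Z/K$, lift the induced morphism $M\to Z/Y$ to $Z$ and subtract. What
remains has image in $Y/K$, and lifts to $Y$.

Let $\mathcal K$ be the class of modules having an admissible inclusion into a
module of $\add M$. It contains $M$ and is closed under finite direct sums and
direct summands. Its members are the kernels of $\add M$-approximations, so
$\mathcal K\subseteq\add(L\oplus M)$ by Lemma 2.2(b). Hence $\mathcal K=\add N$
for some module $N$ having $M$ as a direct summand.

Let $f\colon N_0\to X$ be an $\add N$-approximation. The inclusion
$\ker f\subseteq N_0$ is admissible, because $M\in\add N$. Since
$N_0\in\mathcal K$, composing inclusions gives $\ker f\in\mathcal K=\add N$.
\end{proof}

\subsection{Pushing down}

The last tool is the analogue for a finite group of the push-down argument in
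\cite[Theorem 6.1]{AST}. Such arguments were used for group algebras in
\cite{BE}, \cite{BT}.

\begin{lemma}
Let $D$ be a $p$-group, where $p=\operatorname{char}\kk$, let $E$ be a
$p'$-subgroup of $\Aut D$, and let $R=\kk_\alpha(D\rtimes E)$ with
$\alpha\in H^2(E,\kk^\times)$. If $\md\kk D$ has an $E$-stable approximating
generator $M$, then $\repdim R\le3$.
\end{lemma}

\begin{proof}
Induction from $\kk D$ to $R$ is exact, and $\Ind M$ is a generator. For a
$\kk D$-module $Y$, the module $\Res\Ind Y$ is the direct sum of the twists
$Y^e$, for $e\in E$. Hence, naturally in $Y$,
\[ \Hom_R(\Ind M,\Ind Y)\cong\bigoplus_{e\in E}\Hom_{\kk D}(M^{e^{-1}},Y). \]
Since $M$ is $E$-stable, induction sends approximating sequences for $M$ to
approximating sequences for $\Ind M$. Since $|E|$ is invertible in $\kk$, every
$R$-module $X$ is a direct summand of $\Ind\Res X$. By Lemma 2.2(b), $\Ind M$ is
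an approximating generator. As $R$ is selfinjective, Lemma 2.2(a) applies.
\end{proof}

\section{The algebras $\kk[x,y]/(x^3,y^b)$}

In this section $2\le b\le5$, and we put
\[ \Lambda=\kk[y]/(y^b),\qquad A=\Lambda[x]/(x^3),\qquad \fa=(x^2). \]
We describe an $A$-module as a $\Lambda$-module together with the action of $x$.
The hypothesis $b\le5$ is used only through the following theorem \cite{RW},
\cite{RS}: \emph{the category of monomorphisms between $\Lambda$-modules has
only finitely many indecomposable objects up to isomorphism.} Taking cokernels,
the same holds for epimorphisms.

\subsection{The quotient algebra}

For an epimorphism $\pi\colon V\to W$ of $\Lambda$-modules, let $C(\pi)$ be the
$A/\fa$-module $V\oplus W$ with $(v,w)x=(0,\pi v)$. Let $N$ be the direct sum of
the $C(\pi)$, where $\pi$ runs through the indecomposable epimorphisms. Then
$C(\pi)\in\add N$ for every epimorphism $\pi$. Since
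$C(1_\Lambda)=A/\fa$, the module $N$ is a generator of $\md(A/\fa)$.

\begin{lemma}
Let $Y$ be an $A/\fa$-module and $\pi_Y\colon Y\to Yx$ the multiplication by
$x$. Then
\[ f\colon C(\pi_Y)=Y\oplus Yx\longrightarrow Y,\qquad f(v,w)=v+w, \]
is an $\add N$-approximation.
\end{lemma}

\begin{proof}
The map $f$ is $A$-linear because $Yx^2=0$. A morphism $u\colon C(\pi)\to Y$ is
a pair of $\Lambda$-linear maps $u_0\colon V\to Y$ and $u_1\colon W\to Y$ with
$u_1(\pi v)=u_0(v)x$ and $u_1(w)x=0$. As $\pi$ is surjective, $u_1$ has image in
$Yx$. So $u_0\oplus u_1$ is a morphism $C(\pi)\to C(\pi_Y)$ which lifts $u$.
\end{proof}

\subsection{The covers}

Let $W$ be a $\Lambda$-module, with projective cover $p\colon P\to W$ and
$\Omega=\ker p$. Define an $A$-module by
\[ T(W)=P\oplus P\oplus W,\qquad (u,v,w)x=(0,u,pv). \]
Then $T(W)'=\Omega\oplus P\oplus W$, so that $\ov{T(W)}=W$. Also
$T(W)/T(W)\fa=C(1_P)$ lies in $\add N$, and $T(\Lambda)=A$. Let $T$ be the
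direct sum of the $T(W)$ with $W$ indecomposable. It is a generator of $\md A$.

Let $X$ be an $A$-module. Then $W=\ov X$ is annihilated by $x$. Multiplication
by $x^2$ induces a $\Lambda$-linear map $\delta\colon W\to X$, whose image lies
in $X'x$. Lift $p\colon P\to W$ to a $\Lambda$-linear map $h\colon P\to X$, and
set
\[ g\colon T(W)\longrightarrow X,\qquad g(u,v,w)=h(u)+h(v)x+\delta(w). \]

\begin{lemma}
The map $g$ is a $T$-cover of $X$.
\end{lemma}

\begin{proof}
We have $\delta(pv)=h(v)x^2$ and $\delta(w)x=0$, so $g$ is $A$-linear. The
induced map $\ov g$ is the identity of $W$. Let $u\colon T(W_1)\to X$ be a
morphism, and lift $\ov u\colon W_1\to W$ to a map $\varphi$ between the
projective covers. Then $v=\varphi\oplus\varphi\oplus\ov u$ is a morphism
$T(W_1)\to T(W)$ with $\ov v=\ov u$.
\end{proof}

\subsection{The kernels}

Let $\gamma\colon U\to V$ be any morphism of $\Lambda$-modules, and $U\subseteq I$
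an injective envelope. Define an $A$-module by
\[ K(\gamma)=U\oplus I\oplus V\oplus I/U,\qquad
   (u,i,v,w)x=(0,\,u,\,\gamma u,\,i+U). \]
Up to isomorphism, $K(\gamma)$ depends only on the isomorphism class of the
object $\gamma$, and $K(\gamma_1\oplus\gamma_2)\cong K(\gamma_1)\oplus
K(\gamma_2)$. Let $L$ be the direct sum of the $K(\mu)$, where $\mu$ runs
through the finitely many indecomposable monomorphisms.

\begin{lemma}
For every $\gamma$, we have $K(\gamma)\in\add L$.
\end{lemma}

\begin{proof}
The map $\mu\colon U\to V\oplus I$, $u\mapsto(\gamma u,u)$, is a monomorphism,
so $K(\mu)\in\add L$. On $K(\mu)$, the action is
\[ (u,i,v,i',w)x=(0,\,u,\,\gamma u,\,u,\,i+U). \]
The elements with $i'=i$ form a submodule isomorphic to $K(\gamma)$. The
elements $(0,0,0,i',0)$ form a complementary submodule.
\end{proof}

\subsection{The theorem}

\begin{thm}
If $2\le b\le5$, then $\repdim\kk[x,y]/(x^3,y^b)\le3$.
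\end{thm}

\begin{proof}
Let $X$ be an $A$-module, and put $V=X'x$. We apply Proposition 3.2 to the
approximation $f\colon X'\oplus V\to X'$ of Lemma 4.1 and the cover $g$ of Lemma
4.2. This gives an $\add(N\oplus T)$-approximation of $X$ with kernel
\[ K=\{(n,\beta,t)\in X'\oplus V\oplus T(W)'\mid n+\beta=g(t)\}. \]
Eliminating $n$, we identify $K$ with $T(W)'\oplus V$ as a $\Lambda$-module.
Since $\beta x=0$, we have $nx=g(tx)$, so the action is
$(t,\beta)x=(tx,g(tx))$.

Write $t=(\omega,v,w)\in\Omega\oplus P\oplus W$. As $h(\Omega)\subseteq X'$, the
formula $\gamma(\omega)=h(\omega)x$ defines a $\Lambda$-linear map
$\gamma\colon\Omega\to V$. The action becomes
\[ (\omega,v,w,\beta)x=\bigl(0,\ \omega,\ pv,\ \gamma(\omega)+\delta(pv)\bigr). \]
After replacing the coordinate $\beta$ by $\beta-\delta(w)$, it reads
\[ (\omega,v,w,\beta)x=\bigl(0,\ \omega,\ pv,\ \gamma(\omega)\bigr). \]
Because $\Lambda$ is selfinjective, $P=I\oplus P_1$ with $I$ an injective
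envelope of $\Omega$, and then $W\cong I/\Omega\oplus P_1$. Therefore
$K\cong K(\gamma)\oplus C(1_{P_1})$, which lies in $\add(L\oplus N)$ by Lemma
4.3.

The module $L\oplus N$ does not depend on $X$. So Proposition 3.3 yields an
approximating generator of $\md A$, and Lemma 2.2(a) completes the proof.
\end{proof}

\section{A stable generator for $\kk[x,y]/(x^3,y^3)$}

The construction of section 4 treats $x$ and $y$ differently, so we cannot apply
Lemma 3.4 to it. We now give a symmetric construction. Let
$A=\kk[x,y]/(x^3,y^3)$, with radical $\fm$. Let $G$ be the group of automorphisms
generated by the scalings $(x,y)\mapsto(\lambda x,\mu y)$ and the exchange of
$x$ and $y$. It acts on each of the successive quotients
\[ A_1=A/\fm^4=A/\soc A,\qquad A_2=A/\fm^3,\qquad A_3=A/(x^2,y^2),\qquad
   A_4=A/\fm^2. \]

\subsection{The algebra $A_3$}

Over $A_3$, any finite set of modules can be included in an approximating
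generator.

\begin{lemma}
For every $A_3$-module $Y$, there is an approximating generator $N$ of $\md A_3$
with $Y\in\add N$. It can be chosen stable under all the automorphisms of $A_3$
under which $Y$ is stable.
\end{lemma}

\begin{proof}
The algebra $A_3$ is local and selfinjective, with $A_3/\soc A_3=A_4$. By Lemma
2.2(c), we may discard the free summands of $Y$ and work over $A_4$.

To an $A_4$-module $X$ we attach the Kronecker module
$FX=(X/X\fm\rightrightarrows X\fm)$. The functor $F$ preserves indecomposability
and reflects isomorphism classes \cite[X.2]{ARS}. It preserves epimorphisms. It
also preserves those monomorphisms whose source $X$ has no simple summand,
because then $\soc X=X\fm$.

Write $A_4\oplus Y=Y_1\oplus Y_2$, where $Y_2$ collects the indecomposable
summands $X$ with $\dim X/X\fm>\dim X\fm$. Then $FY_2$ is preinjective, and
$FY_1=P\oplus R$ with $P$ postprojective and $R$ regular. Let $\mathcal S$ be the
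class of submodules of finite sums of copies of $Y_1$, and $\mathcal Q$ the class
of quotients of finite sums of copies of $Y_2$.

Both classes contain only finitely many indecomposables. For $\mathcal Q$, this
holds because a preinjective module has finitely many indecomposable successors.
For $\mathcal S$, consider an indecomposable Kronecker module $Z$ embedded in a
power of $P\oplus R$. Only finitely many $Z$ map nontrivially to $P$, so we may
assume that $Z$ embeds in a power of $R$. If $Z$ is postprojective, then
$\dim\Hom(Z,R)=\frac12\dim R$, so $Z$ embeds in a fixed power of $R$. This leaves
finitely many possibilities. Otherwise $Z$ is regular, hence uniserial as a
regular module. It is then one of the finitely many regular submodules of the
indecomposable summands of $R$.

Let $N$ be the direct sum of the indecomposables in $\mathcal S\cup\mathcal Q$.
It is a generator with the required stability, and $Y\in\add N$. We conclude as
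in \cite{Ri}. For a module $X$, let $X_2\in\mathcal Q$ be the sum of the images
of all morphisms $Y_2\to X$, and let $s\colon S\to X$ be an
$\mathcal S$-approximation. Then $S\oplus X_2\to X$ is an $\add N$-approximation.
Its kernel is isomorphic to $s^{-1}(X_2)$, which lies in $\mathcal S$.
\end{proof}

\subsection{The algebra $A_2$}

Let $H=\fm/\fm^4$ be the radical of $A_1$. It is an $A_2$-module, generated by
the classes $h_1$ of $x$ and $h_2$ of $y$. We have $h_1x^2=0=h_2y^2$, while
$h_1y^2$ and $h_2x^2$ are linearly independent. Put
\[ P_1=A_2/(x^2),\qquad P_2=A_2/(y^2),\qquad H_1=H/Hx^2,\qquad H_2=H/Hy^2, \]
and let $T=A_2\oplus P_1\oplus P_2\oplus H\oplus H_1\oplus H_2$. This module is
$G$-stable.

\begin{lemma}
Every $A_2$-module has a $T$-cover with respect to the ideal $\fa=(x^2,y^2)$.
\end{lemma}

\begin{proof}
Let $X$ be an $A_2$-module. Since $\fm\fa=0$ in $A_2$, the module $\ov X$ is
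semisimple. It has three subspaces which are functorial in $X$:
\begin{gather*}
U_1=\{\ov v\mid vx^2=0\},\qquad U_2=\{\ov v\mid vy^2=0\},\\
R=\{\ov u(h_1)+\ov u(h_2)\mid u\in\Hom(H,X)\}.
\end{gather*}
By the definition of $X'$ we have $U_1\cap U_2=0$. Also $\ov u(h_i)\in U_i$, so
$R\subseteq U_1\oplus U_2$.

The spaces $\ov{A_2}$ and $\ov{P_i}$ have basis $1$, the space $\ov H$ has basis
$h_1,h_2$, and $\ov{H_i}$ has basis $h_i$. As $u$ runs through the morphisms to
$X$ from the module indicated, the images of these bases under $\ov u$ are
exactly:
\begin{itemize}
\item for $A_2$, the elements of $\ov X$;
\item for $P_i$, the elements of $U_i$;
\item for $H$, the pairs $(v_1,v_2)\in U_1\times U_2$ with $v_1+v_2\in R$;
\item for $H_i$, the elements of $R\cap U_i$.
\end{itemize}
The first two assertions are clear, and the third follows from $U_1\cap U_2=0$.
For the last, $u\colon H\to X$ factors through $H_1$ if and only if
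$u(h_2)x^2=0$, that is, if and only if $\ov u(h_2)=0$. The case of $H_2$ is
symmetric.

Choose bases of $R\cap U_1$ and $R\cap U_2$. Extend their union to a basis of
$R$ by vectors $r_j=r_{j1}+r_{j2}$ with $r_{ji}\in U_i$. The $r_{j1}$ are
linearly independent modulo $R\cap U_1$. For if $\sum c_jr_{j1}\in R$, then
$\sum c_jr_{j2}\in R$ as well, so $\sum c_jr_j$ lies in
$(R\cap U_1)\oplus(R\cap U_2)$, and all $c_j$ vanish. The same holds for the
$r_{j2}$. We may thus extend the chosen basis of $R\cap U_i$, together with the
$r_{ji}$, to a basis of $U_i$. Finally, we extend the bases of $U_1$ and $U_2$
to a basis of $\ov X$.

Using the list above, realise each basis vector of $R\cap U_i$ by a morphism
from $H_i$, and each pair $(r_{j1},r_{j2})$ by a morphism from $H$. Realise each
remaining basis vector of $U_i$ by a morphism from $P_i$, and each remaining
basis vector of $\ov X$ by a morphism from $A_2$. Let $g\colon T_0\to X$ be the
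sum of these morphisms. Then $\ov g$ is an isomorphism, and it carries the three
subspaces of $\ov{T_0}$ onto those of $\ov X$. The list above, applied to both
$T_0$ and $X$, now gives (C2).
\end{proof}

\subsection{The theorem}

\begin{thm}
The algebra $\kk[x,y]/(x^3,y^3)$ has a $G$-stable approximating generator.
\end{thm}

\begin{proof}
Take $T$ and $\fa$ as in 5.2, so that $A_2/\fa=A_3$. The $A_3$-module
$T'\oplus T/T\fa$ is $G$-stable. By Lemma 5.1, it lies in $\add N$ for some
$G$-stable approximating generator $N$ of $\md A_3$. By Lemma 5.2 and Corollary
3.2, $N\oplus T$ is an approximating generator of $\md A_2$.

Next we consider $A_1$ with the ideal $\fm^3/\fm^4$, the quotient by which is
$A_2$. For an $A_1$-module $X$, the module $\ov X$ is again semisimple. Lifting
a basis of it gives an $A_1$-cover of $X$. Moreover $A_1'=H$ is a direct summand
of $T$. By Corollary 3.2, $N\oplus T\oplus A_1$ is an approximating generator of
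$\md A_1$.

Finally, by Lemma 2.2(c), $N\oplus T\oplus A_1\oplus A$ is an approximating
generator of $\md A$. Each of its four summands is $G$-stable.
\end{proof}

\section{The lower bound}

In this section, $A=\kk[x,y]/(x^a,y^b)$ with $a\le b$ and
$\frac1a+\frac1b\le\frac12$. So either $a\ge4$, or $a=3$ and $b\ge6$. We put
$w=1$ in the first case and $w=2$ in the second, and set $c=w+1$. In both cases,
\begin{equation}
 aw\ge2c\qquad\text{and}\qquad b\ge2c. \tag{$*$}
\end{equation}

\subsection{Cohomology operators}

Write $x_1=x$, $x_2=y$, and $a_1=a$, $a_2=b$. The tensor product of the periodic
bimodule resolutions of the algebras $\kk[x_i]/(x_i^{a_i})$ is a bimodule
resolution of $A$. Hence $\Ext_A^*(X,Y)$ is the cohomology of the complex
\[ \Hom_\kk(X,Y)\otimes\textstyle\bigwedge(\xi_1,\xi_2)\otimes S,
   \qquad S=\kk[\chi_1,\chi_2], \]
where $\deg\xi_i=1$ and $\deg\chi_i=2$. The differential is $S$-linear and given
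by
\[ d=\sum_i[x_i,-]\,\xi_i+\sum_i\chi_i\,\sigma_i\,\frac{\partial}{\partial\xi_i},
   \qquad \sigma_i(\varphi)=\sum_{j=0}^{a_i-1}x_i^j\,\varphi\,x_i^{a_i-1-j}. \]
The $\chi_i$ are Hochschild cohomology classes, so $S$ acts centrally on the
bounded derived category of $A$. The $S$-module $\Ext^*_A(X,Y)$ is finitely
generated.

Setting $\chi_1=\chi_2=0$ gives the Koszul complex which computes $\Ext^*$ over
the polynomial ring $\kk[x,y]$, and it induces the restriction map. For $X=Y$,
the Yoneda product over $\kk[x,y]$ is induced, up to sign, by the product of
$\End_\kk X\otimes\bigwedge(\xi_1,\xi_2)$.

The $\xi_1\xi_2$-component of a coboundary is a sum of commutators with
coefficients in $S$. Taking the trace of that component therefore defines an
$S$-linear map
\[ \Tr\colon\Ext_A^*(X,X)\longrightarrow S. \]

\subsection{A family of modules}

Let $\mathcal U=\kk[t,y]/(y^c)$, with $x$ acting as $ty^w$. By $(*)$, it is an
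(infinite dimensional) $A$-module, and it is free over $\kk[t]$. For
$\lambda\in\kk$, put $U_\lambda=\mathcal U/(t-\lambda)\mathcal U$. Let
$\theta_\lambda\in\Ext^1_A(U_\lambda,U_\lambda)$ be the class of the
self-extension $\mathcal U/(t-\lambda)^2\mathcal U$.

\begin{lemma}
\begin{enumerate}[(a)]
\item For each $\lambda$, the annihilator of $\theta_\lambda$ in $S$ is zero.
\item Let $M$ be an $A$-module. For all but finitely many $\lambda$, composition
with $\theta_\lambda$ is zero on $\Ext_A^*(M,U_\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By $(*)$, the space $\kk[y]/(y^{2c})$, with $x$ acting as $\lambda y^w$, is
an $A$-module. It is a self-extension of $U_\lambda$; let $\zeta$ be its class.
In the Koszul complex, $\theta_\lambda$ is represented by $y^w\xi_1$. The class
$\zeta$ is represented by $\varphi\xi_1+\psi\xi_2$ for some $\varphi$, where
$\psi$ sends $y^{c-1}$ to $1$ and the lower powers of $y$ to $0$. Since $w=c-1$,
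the operator $y^w\psi$ has trace $1$. Thus $\Tr(\theta_\lambda\zeta)=\pm1$. If
$s\in S$ annihilates $\theta_\lambda$, then
$s=\pm\Tr(s\theta_\lambda\zeta)=0$.

(b) The complex of 6.1 shows that $\Ext_A^*(M,\mathcal U)$ is a finitely
generated $S[t]$-module. Each of its finitely many associated primes contains at
most one of the elements $t-\lambda$. So, for almost all $\lambda$,
multiplication by $t-\lambda$ is injective on it. The long exact sequence then
shows that $\Ext_A^*(M,\mathcal U)\to\Ext_A^*(M,U_\lambda)$ is surjective. This
map factors through $\Ext_A^*(M,\mathcal U/(t-\lambda)^2\mathcal U)$, so the
connecting homomorphism of $\theta_\lambda$ vanishes.
\end{proof}

\subsection{The theorem}

We use the Ghost Lemma in the form given in \cite[Section 3]{BIKO}. Let
$K_2\to K_1\to K_0$ be morphisms in a triangulated category, each of which is
annihilated by $\Hom(M,-[n])$ for $n\gg0$. If their composition is not
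annihilated by $\Hom(Z,-[n])$ for infinitely many $n\ge0$, then
$Z\notin\thick^2(M)$.

\begin{thm}
If $\frac1a+\frac1b\le\frac12$, then $\dim\smd\kk[x,y]/(x^a,y^b)\ge2$.
\end{thm}

\begin{proof}
Let $M$ be a module. Choose $\lambda$ as in Lemma 6.2(b), and write
$U=U_\lambda$ and $\theta=\theta_\lambda\colon U\to U[1]$. Since $\kk$ is
infinite, there is a nonzero linear form $\ell$ in $\chi_1,\chi_2$ which is
injective, in large degrees, on both $\Ext^*_A(M,U)$ and
$\Ext_A^*(U,U)/S\theta$. It suffices to choose $\ell$ outside the associated
primes of these modules other than $(\chi_1,\chi_2)$. In the bounded derived
category, form a triangle
\[ Z\xrightarrow{\ \pi\ }U\xrightarrow{\ \ell\ }U[2]\longrightarrow Z[1]. \]
Then $\Hom(M,-[n])$ annihilates both $\pi$ and $\theta$ for $n\gg0$.

Let $\chi$ be a linear form not proportional to $\ell$. We claim that
$\chi^j\theta\pi\neq0$ for $j\gg0$. Otherwise the triangle gives
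$\chi^j\theta=\ell\eta$ for some $\eta\in\Ext_A^*(U,U)$. The choice of $\ell$
gives $\eta=s\theta$ with $s\in S$. Then $\chi^j=\ell s$ by Lemma 6.2(a), which
is impossible.

By centrality, $\chi^j\theta\pi$ is the composition of $\chi^j\colon Z\to Z[2j]$
with $(\theta\pi)[2j]$. So $\Hom(Z,-[2j])$ does not annihilate $\theta\pi$ for
$j\gg0$. In large degrees, morphisms in the bounded derived category agree with
those in its quotient $\smd A$, see \cite[Section 5]{BIKO}. The Ghost Lemma thus
gives $Z\notin\thick^2(M)$ in $\smd A$. As $M$ was arbitrary, the theorem
follows.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Truncated polynomial algebras}

\begin{proof}[Proof of Theorem B]
We may assume $a\le b$. The algebra is representation-infinite, so its
representation dimension is at least three \cite{A}. It is at most four by
\cite[Theorem 3.2]{BO}. If $\frac1a+\frac1b\le\frac12$, it equals four by Theorem
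6.3 and Rouquier's inequality. Otherwise, either $a=2$, or $a=3$ and $b\le5$.
The first case is \cite{HH}, see also Example 8.1. The second is Theorem 4.4.
\end{proof}

\subsection{Blocks}

We first record a necessary condition, valid for any defect group.

\begin{lemma}
Let $B$ be a block with $\repdim B=3$. Then its defect groups are not cyclic, and
each of their noncyclic abelian subgroups is isomorphic to $C_3\times C_3$ or to
some $C_2\times C_{2^m}$.
\end{lemma}

\begin{proof}
Blocks with cyclic defect groups are representation-finite. Let $Q$ be a
noncyclic abelian subgroup of a defect group. By Lemma 2.3 and the bound for
elementary abelian groups recalled before it, $Q$ has rank two. So
$Q\cong C_a\times C_b$ and $\kk Q\cong\kk[x,y]/(x^a,y^b)$, where $a\le b$ are
powers of the characteristic. Lemma 2.3 and Theorem 6.3 give
$\frac1a+\frac1b>\frac12$. For powers of one prime, this means $a=2$ or $a=b=3$.
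\end{proof}

\begin{proof}[Proof of Theorem A]
The lemma shows that the condition is necessary. Conversely, let $D$ be one of
the groups listed. As $D$ is not cyclic, $B$ is representation-infinite, so it
suffices to prove that $\repdim B\le3$.

Suppose $D\cong C_2\times C_{2^m}$ with $m\ge2$. Then $\Aut D$ is a $2$-group,
and the claim follows from Proposition 2.4(a) and Theorem B.

In the other two cases, $D\cong C_p\times C_p$. By Proposition 2.4(b) and Lemma
3.4, it suffices to find an $E$-stable approximating generator of $\md\kk D$ for
each $p'$-subgroup $E$ of $\Aut D$. If $p=2$, then $\kk D\cong A_3$, and Lemma
5.1 with $Y=0$ provides one.

Let $p=3$. Then $E$ is a $2$-group, because $\Aut D=\mathrm{GL}_2(3)$ has order
$48$. By Maschke's theorem, $\rad^2\kk D$ has an $E$-stable complement $V$ in
$\rad\kk D$, of dimension two. Representations of a $2$-group over $\kk$ are
monomial, so $V$ has a basis $x,y$ which $E$ permutes up to scalars. These
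elements generate $\kk D$. Every element of $\rad\kk D$ has cube zero, since $D$
is abelian of exponent three. Comparing dimensions gives
$\kk D=\kk[x,y]/(x^3,y^3)$, with $E$ acting through the group $G$ of section 5.
Theorem 5.3 now provides the required generator.
\end{proof}

\begin{corollary}
Let $B$ be a block in odd characteristic, whose defect group $D$ is not a
nonabelian group of order $27$. Then $\repdim B=3$ if and only if
$D\cong C_3\times C_3$.
\end{corollary}

\begin{proof}
Sufficiency is part of Theorem A. Assume $\repdim B=3$. A noncyclic $p$-group of
odd order has a normal subgroup $Q\cong C_p\times C_p$. By the lemma, $p=3$ and
$Q$ is a maximal abelian subgroup of $D$, so $Q$ is its own centraliser. Thus
$D/Q$ embeds in $\mathrm{GL}_2(3)$, and $|D|\le27$. If $D\neq Q$, then $D$ is
nonabelian of order $27$.
\end{proof}

\section{Examples}

\subsection{Example}

Corollary 3.2 gives a short proof of the theorem of Holm and Hu. Let
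$\Lambda=\kk[y]/(y^b)$, with $b$ arbitrary, and let $A=\Lambda[x]/(x^2)$ and
$\fa=(x)$. Let $N$ be the direct sum of the indecomposable $\Lambda$-modules. It
is trivially an approximating generator of $\md\Lambda$. For a $\Lambda$-module
$W$ with projective cover $p\colon P\to W$, form $C(p)=P\oplus W$ as in 4.1, and
let $T$ be the sum of these modules for $W$ indecomposable.

Given an $A$-module $X$, take $W=\ov X$ and lift $p$ to a $\Lambda$-linear map
$h\colon P\to X$. Exactly as in 4.2, the map $(u,w)\mapsto h(u)+wx$ is a
$T$-cover $C(p)\to X$. Both $T'$ and $T/T\fa$ are $\Lambda$-modules. Hence the
$2b$ modules
\[ \kk[x,y]/(x,y^j)\qquad\text{and}\qquad\kk[x,y]/(x^2,y^b,xy^j),
   \qquad 1\le j\le b, \]
are the summands of an Auslander generator.

\subsection{Example}

Let $\operatorname{char}\kk=3$, and let $\Gamma$ be a finite group with Sylow
$3$-subgroup $C_3\times C_3$. Examples are the alternating and symmetric groups
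of degree $6$, $7$ or $8$, the group $\mathrm{PSL}_3(4)$, and the Mathieu groups
$M_{11}$ and $M_{22}$. Every block of $\kk\Gamma$ has defect group cyclic or
$C_3\times C_3$, and the principal block has full defect. By Theorem A,
$\repdim\kk\Gamma=3$, whereas the general bound of \cite{Pe} is $9$. Likewise,
every block of weight two of a symmetric group in characteristic three has
representation dimension three.

\subsection{Example}

The algebras $\kk[x,y]/(x^3,y^b)$ are wild for all $b\ge3$. Their representation
dimension is three for $b\le5$ and four for $b\ge6$. The jump occurs exactly
where the category of monomorphisms of $\kk[y]/(y^b)$-modules stops being of
finite type \cite{RS}. So the hypothesis of Theorem 4.4 cannot be weakened.

\begin{thebibliography}{CCWX}

\bibitem[AST]{AST} I. Assem, A. Skowro\'nski, S. Trepode, The representation
dimension of a selfinjective algebra of wild tilted type, arXiv:1607.00305.

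\bibitem[A]{A} M. Auslander, \emph{Representation dimension of Artin algebras},
Queen Mary College Mathematics Notes, London, 1971.

\bibitem[ARS]{ARS} M. Auslander, I. Reiten, S. O. Smal\o, \emph{Representation
theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem[BE]{BE} P. A. Bergh, K. Erdmann, The representation dimension of Hecke
algebras and symmetric groups, arXiv:1011.3740.

\bibitem[BIKO]{BIKO} P. A. Bergh, S. B. Iyengar, H. Krause, S. Oppermann,
Dimensions of triangulated categories via Koszul objects, Math. Z. 265 (2010);
arXiv:0802.0952.

\bibitem[BO]{BO} P. A. Bergh, S. Oppermann, The representation dimension of
quantum complete intersections, J. Algebra 320 (2008); arXiv:0710.2606.

\bibitem[BT]{BT} P. A. Bergh, W. Turner, On the representation dimension of skew
group algebras, wreath products and blocks of Hecke algebras, arXiv:1204.6510.

\bibitem[BP]{BP} M. Brou\'e, L. Puig, A Frobenius theorem for blocks, Invent.
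Math. 56 (1980).

\bibitem[CCWX]{CCWX} L. Chen, Z. Chen, Y. Wen, W. Xia, Auslander--Reiten
translation and the representation dimension of tame algebras, arXiv:2611.41684.

\bibitem[EHIS]{EHIS} K. Erdmann, T. Holm, O. Iyama, J. Schr\"oer, Radical
embeddings and representation dimension, Adv. Math. 185 (2004).

\bibitem[HH]{HH} T. Holm, W. Hu, On the representation dimension of rank 2 group
algebras and related algebras, arXiv:math/0505477.

\bibitem[K]{K} B. K\"ulshammer, Crossed products and blocks with normal defect
groups, Comm. Algebra 13 (1985).

\bibitem[L]{L} M. Linckelmann, Trivial source bimodule rings for blocks and
$p$-permutation equivalences, Trans. Amer. Math. Soc. 361 (2009).

\bibitem[O1]{O1} S. Oppermann, A lower bound for the representation dimension of
$kC_p^n$, Math. Z. 256 (2007).

\bibitem[O2]{O2} S. Oppermann, Lower bounds for Auslander's representation
dimension, Duke Math. J. 148 (2009).

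\bibitem[Pe]{Pe} S. F. Peacock, An upper bound for the representation dimension
of group algebras with an elementary abelian Sylow $p$-subgroup,
arXiv:1802.07813.

\bibitem[Pu]{Pu} L. Puig, Nilpotent blocks and their source algebras, Invent.
Math. 93 (1988).

\bibitem[RW]{RW} F. Richman, E. A. Walker, Subgroups of $p^5$-bounded groups, in:
\emph{Abelian groups and modules}, Birkh\"auser, 1999.

\bibitem[Ri]{Ri} C. M. Ringel, On the representation dimension of artin
algebras, Bull. Inst. Math. Acad. Sin. (N.S.) 7 (2012).

\bibitem[RS]{RS} C. M. Ringel, M. Schmidmeier, Invariant subspaces of nilpotent
linear operators I, J. Reine Angew. Math. 614 (2008).

\bibitem[Ro1]{Ro1} R. Rouquier, Block theory via stable and Rickard
equivalences, in: \emph{Modular representation theory of finite groups},
de Gruyter, 2001.

\bibitem[Ro2]{Ro2} R. Rouquier, Representation dimension of exterior algebras,
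Invent. Math. 165 (2006).

\bibitem[X1]{X1} C. Xi, Representation dimension and quasi-hereditary algebras,
Adv. Math. 168 (2002).

\bibitem[X2]{X2} C. Xi, Representation dimensions linked by Frobenius bimodules
with applications to group algebras, arXiv:2007.00139.

\end{thebibliography}

\end{document}
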